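\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\renewcommand{\thesubsection}{\thetheorem}

\title[Minimal ends in $\Sp^2\times\RR$]{Embedded minimal ends in $\Sp^2\times\RR$ are asymptotic to annuli foliated by circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each end of a properly embedded minimal surface of finite topology in
$\Sp^2\times\RR$ converges exponentially to a minimal annulus foliated by circles, and we find the optimal rate.
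The two limit annuli are congruent, but they need not coincide.
\end{abstract}

\maketitle

\section{Introduction}

An end of a properly embedded minimal surface of finite topology in $\RR^3$ is modeled on a plane,
a catenoid or a helicoid \cite{Col97}, \cite{BB11}. This paper establishes the corresponding
result in $\Sp^2\times\RR$, where $\Sp^2\subset\RR^3$ is the unit sphere.

Let $M$ be a noncompact, properly embedded minimal surface in $\Sp^2\times\RR$ with finite topology and no boundary.
Rosenberg \cite{Ros02} showed that $M$ has two ends, with the height $z$ tending to $+\infty$ on one and to
$-\infty$ on the other. Meeks and Rosenberg \cite{MR05a} showed that $M$ has bounded curvature.
The basic examples are the annuli whose horizontal slices are circles, classified by Hauswirth \cite{Hau06}.
They include Rosenberg's helicoids and the unduloids of Pedrosa and Ritor\'e \cite{PR99}.
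Hoffman and White \cite{HW11} record two questions of Rosenberg:
\begin{enumerate}
\item If $M$ is an annulus, is it one of these examples?
\item In general, is each end of $M$ asymptotic to one of these examples?
\end{enumerate}
They answered both affirmatively for surfaces containing a vertical line, in which case the examples that
occur are helicoids. Hauswirth, Kilian and Schmidt later settled the first question completely:

\begin{theorem}[\cite{HKS20}]\label{HKS}
Every properly embedded minimal annulus without boundary in $\Sp^2\times\RR$ is foliated by horizontal circles.
\end{theorem}

It follows that every subsequential limit of vertical translates of an end is one of the examples.
This leaves open the possibility that the end drifts forever through the family, and to our knowledge the second question
has been answered only in the case treated in \cite{HW11}. Here we show that the answer is always yes.
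We also determine the exact rate of convergence, and we show that the flux of $M$ determines the limit annuli up to congruence.

Hoffman and White asked in addition whether the two ends of a surface containing a vertical line must be asymptotic to the
\emph{same} helicoid, and they gave reasons to expect that they need not be.
The question is raised again by Hoffman, Traizet and White \cite{HTW16} for the surfaces that they
construct, for every helicoid $H$ and every genus, with ends asymptotic to vertical translates of $H$.
We confirm the expectation:

\begin{theorem}\label{displaced}
If the pitch of $H$ is small enough, then each genus-one surface of \cite{HTW16} has its top and bottom ends
asymptotic to two different helicoids.
\end{theorem}

\stepcounter{theorem}
\subsection{Model annuli and flux}\label{models}
Let $\cA$ be the set of properly embedded minimal annuli in $\Sp^2\times\RR$ that meet every horizontal sphere in a circle.
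We write points of $\Sp^2\times\RR$ as $(G,z)$. Given a regular slice $\Gamma$ of a minimal surface by a horizontal sphere,
let $(\nu',\nu'')$ be the horizontal and vertical parts of the upward unit conormal, and put
\[
  \ell=\int_\Gamma \nu''\,ds>0,\qquad J=\int_\Gamma G\times\nu'\,ds\in\RR^3 .
\]
We call $(\ell,J)$ the \emph{flux}. It does not depend on the slice, since $\ell$ and $\xi\cdot J$ are the fluxes of the
Killing fields $\partial/\partial z$ and $\xi\times G$.

By an \emph{annular end} we mean a properly embedded minimal surface diffeomorphic to $\Sp^1\times[0,\infty)$.
An annular end $E$ is \emph{asymptotic to $A\in\cA$ with rate $\sigma>0$} if, outside a compact set, $E$ is
the normal graph over an end of $A$ of a function $v$ with $|\nabla^jv|\le C_je^{-\sigma|z|}$ for all $j\ge0$.
In Definition~\ref{gamma} we attach to each $A\in\cA$ a number $\gamma(A)$, a Floquet exponent of an explicit
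ordinary differential equation. It depends only on $\ell$ and $|J|$, it satisfies
\[
   \gamma(A)\ge\sqrt3,
\]
and it equals $\sqrt3$ when $A$ is a totally geodesic cylinder.

Our main result is as follows.

\begin{theorem}\label{main}
Let $E$ be an annular end in $\Sp^2\times\RR$ with bounded curvature, and let $M$ be any noncompact, properly embedded
minimal surface of finite topology without boundary.
\begin{enumerate}
\item $E$ is asymptotic to exactly one $A\in\cA$. This annulus has the same flux as $E$, and the convergence has rate $\gamma(A)$.
\item For every $A\in\cA$, there is an annular end that is asymptotic to $A$ with rate $\gamma(A)$ and with no larger rate.
\item Each end of $M$ is asymptotic to some $A\in\cA$ with rate $\gamma(A)$. The two limit annuli differ by a vertical translation
composed with a rotation of $\Sp^2$ that fixes $J$.
\item The flux of $E$, and hence that of $M$, satisfies
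\[
   \ell+\kappa|J|\le\int_0^{2\pi}\sqrt{1+\kappa^2\cos^2\varphi}\,d\varphi\qquad\text{for all }\kappa\ge0 .
\]
Equality holds for a given $\kappa$ if and only if the limit annulus is a helicoid of pitch $2\pi/\kappa$ (a cylinder, if $\kappa=0$).
Every $(\ell,J)$ with $\ell>0$ that satisfies these inequalities is the flux of a member of $\cA$.
\end{enumerate}
\end{theorem}

\begin{remarks}
The curvature hypothesis on $E$, which is also made in \cite{HW11}, holds automatically for the ends of $M$ by \cite{MR05a}.
By Theorem~\ref{displaced}, the two annuli in statement~(3) can be different.
For the way in which helicoids arise when there is a vertical line, see Remark~\ref{axial}.

The proof uses Theorem~\ref{HKS} and does not reprove it. The other main tool is Shiffman's Jacobi field \cite{Shi56},
carried over to $\Sp^2\times\RR$ in \cite{Hau06}. We show that on each slice it is almost orthogonal to the
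three lowest modes of the Jacobi operator of a model annulus, and that the other modes are separated from these by a gap.
The general plan (limits of translates, flux, Jacobi fields) is that of Korevaar, Kusner and Solomon \cite{KKS89}
for Delaunay ends. Shiffman's field is central to the work of Meeks, P\'erez and Ros \cite{MPR15} on limit ends in $\RR^3$,
and Hauswirth and Pacard \cite{HP07} analyzed the Jacobi operator of Riemann's examples by separating variables.
\end{remarks}

\section{The circles of curvature}

\stepcounter{theorem}
\subsection{Structure equations}
Let $E$ be an annular end on which $z\to+\infty$. Since $z$ is a proper harmonic function on $E$, the end is conformally a punctured disk
and $z$ has a logarithmic pole at the puncture. After discarding a compact piece, we can therefore parametrize $E$ conformally by
\[
   (x,y)\in(\RR/\ell\ZZ)\times[y_0,\infty)\longmapsto (G(x,y),y).
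\]
The period $\ell$ is the first component of the flux, and $J=\int G\times G_y\,dx$. Members of $\cA$ have such parametrizations with $y\in\RR$.
The map $G$ is harmonic, $G_x\cdot G_y=0$, and $|G_x|^2=1+|G_y|^2$.
Let $T=G_x/|G_x|$ and $n=G\times T$, and define $\omega$, $c$ and $V$ by
\[
  G_x=cT,\qquad G_y=Vn,\qquad c=\cosh\omega,\qquad V=\sinh\omega .
\]
Let $k$ be the geodesic curvature of the slices, and let $f=\omega_x/c$. The harmonic map equation and the
equality of mixed partial derivatives give (compare \cite{Hau06})
\begin{gather}
  T_x=c(kn-G),\qquad n_x=-ckT,\qquad T_y=cfn,\qquad n_y=-cfT-VG,\label{frame}\\
  \omega_x=cf,\qquad \omega_y=-ck,\qquad f_y=-k_x,\qquad k_y-f_x=V(1+f^2+k^2).\label{codazzi}
\end{gather}
The last equation says that $\Delta\omega+\sinh\omega\cosh\omega=0$. The Jacobi operator is $c^{-2}L$, where
\[
   L=\partial_x^2+\partial_y^2+1+2f^2+2k^2,
\]
and the \emph{Shiffman function} $u=ck_x$ satisfies $Lu=0$ \cite{Hau06}.

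Now let
\[
   P=kG+n .
\]
The circle of curvature of the slice at $G$ is $\{G'\in\Sp^2: G'\cdot P=k\}$. By \eqref{frame},
\begin{equation}\label{Pfirst}
   P_x=k_xG,\qquad P_y=(k_y-V)G+kVn-cfT .
\end{equation}
Integrating $k_x$ and $P_x$ around a slice, we get
\begin{equation}\label{orth}
   \int \frac{u}{c}\,dx=0,\qquad \int \frac{uG}{c}\,dx=0 .
\end{equation}
We also note that
\begin{equation}\label{recover}
   T=P\times G,\qquad V=k_y-G\cdot P_y,\qquad cf=-T\cdot P_y .
\end{equation}
Put
\begin{equation}\label{qdef}
   q=|P_y|^2-k_y^2-k^2=V^2(1+f^2+k^2)+f^2-k^2-2Vk_y .
\end{equation}
Differentiating the second formula in \eqref{Pfirst} gives $P_{yy}=(k_{yy}+k)G+uT-(q+2k^2)n$.
Differentiating the last formula in \eqref{codazzi} gives
\[
  k_{yy}=-\tilde u-c^2k(1+f^2+k^2)+2Vkk_y,\qquad\text{where }\tilde u=k_{xx}+2Vfk_x .
\]
Together with \eqref{qdef}, these yield
\begin{equation}\label{forced}
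   P_{yy}+(q+2k^2)P=uT-\tilde uG,\qquad k_{yy}+(1+q+2k^2)k=-\tilde u .
\end{equation}

\stepcounter{theorem}
\subsection{The family $\cA$}\label{family}
On a member of $\cA$ we have $k_x=0$. Thus $P$ and $k$ are functions of $y$ alone, and they solve
\begin{equation}\label{ode}
   P''=-(q+2k^2)P,\qquad k''=-(1+q+2k^2)k,\qquad q=|P'|^2-k'^2-k^2 .
\end{equation}
This system defines a flow $\Phi_t$ on the manifold
\[
   \cP=\{(P,k,P',k')\in\RR^8: |P|^2=1+k^2,\ P\cdot P'=kk'\}.
\]
The quantities $q$ and $m=P\times P'$ are conserved, and
\[
   |m|^2=k'^2+(1+k^2)(q+k^2).
\]
In particular, the invariant sets $\{|q|+|m|\le\text{const}\}$ are compact and the flow is complete.

Conversely, every solution in $\cP$ defines a member $\{(G,y):G\cdot P(y)=k(y)\}$ of $\cA$.
Indeed, its slices are circles with unit normal $n=P-kG$ and curvature $k$, moving with normal speed $V=k'-G\cdot P'$.
Since $n\cdot P'=kV$, along an orthogonal trajectory of the circles we have
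\[
   V_y=k''-G\cdot P''-V\,n\cdot P'=-k(1+V^2).
\]
This says that the mean curvature $\pm(k/c+V_y/c^3)$ vanishes. The annulus determines the solution up to an overall sign.

The formula for $|m|^2$ can be rewritten in two ways:
\begin{gather*}
  |m|^2-q=k'^2+k^4+(1+q)k^2,\\
  (1+k^2)(|m|^2-q)=k^2|m|^2+k'^2+k^2(1+k^2).
\end{gather*}
So either $k\equiv0$ and $q=|m|^2$, or else $|m|^2>q$ and $k$ oscillates periodically between two opposite values.
In both cases there are unique numbers $a,p\ge0$ with
\begin{equation}\label{ap}
   q=a^2-p^2,\qquad |m|^2=a^2(1+p^2),\qquad k'^2=(p^2-k^2)(1+a^2+k^2).
\end{equation}
This recovers the two-parameter family of \cite{Hau06}, which goes back to Abresch \cite{Abr87}.

Consider a slice on which $k=p$; we call it a \emph{principal slice}. Set
\[
   r=(1+p^2)^{-1/2},\qquad \tau=ar .
\]
On a principal slice $k'=0$, so $P=\ee_3/r$ and $P'=a\ee_1$ for some positively oriented orthonormal basis $\ee_1,\ee_2,\ee_3$.
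Such initial data exist for all $a,p\ge0$. The slice is given by
\begin{equation}\label{principal}
  G=r(\cos\varphi,\sin\varphi,p),\qquad V=-\tau\cos\varphi,\qquad dx=\frac rc\,d\varphi .
\end{equation}
Each $A\in\cA$ is invariant under a nonzero vertical translation composed with a rotation.
If $p=0$, then $A$ is a helicoid of pitch $2\pi/\tau$.

\begin{lemma}\label{flux}
The flux of $A$ is given by $\ell=rI_0(\tau)$ and $J=rI_1(\tau)\ee_2$, where
\[
  I_0(\tau)=\int_0^{2\pi}\frac{d\varphi}{\sqrt{1+\tau^2\cos^2\varphi}},\qquad
  I_1(\tau)=\int_0^{2\pi}\frac{\tau\cos^2\varphi\,d\varphi}{\sqrt{1+\tau^2\cos^2\varphi}} .
\]
The numbers $\ell$ and $|J|$ determine $a$ and $p$. Two members of $\cA$ with the same flux differ by a vertical translation composed with
a rotation fixing $J$.
\end{lemma}

\begin{proof}
The formulas follow from \eqref{principal} and $G\times G_y=-VT$. The function $I_0$ strictly decreases to $0$, and $I_1$ strictly increases from $0$.
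Hence $|J|/\ell$ determines $\tau$, and then $\ell$ determines $r$. Given two annuli with the same flux, translate one so that
they have principal slices at the same height, and rotate the basis of one to the basis of the other.
If $J\neq0$, then $\ee_2=J/|J|$ for both, so the rotation fixes $J$.
\end{proof}

\begin{lemma}\label{growth}
Let $\cK\subset\cP$ be compact and invariant, and let $\epsilon>0$. Then
$\|D\Phi_t\|\le Ce^{\epsilon|t|}$ on $\cK$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Along a solution of \eqref{ode}, a solution of the linearized system has constant $\delta q$ and satisfies
\[
  \delta k''+(1+q+6k^2)\,\delta k=-k\,\delta q,\qquad
  \delta P''+(q+2k^2)\,\delta P=-(\delta q+4k\,\delta k)P .
\]
Each of the two homogeneous equations has periodic coefficients and a nonzero solution that is bounded on $\RR$.
For the second, take a component of $P$. For the first, take $k'$, unless $k\equiv0$, in which case the coefficient is a positive constant.
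So all the Floquet multipliers have modulus one, and the fundamental matrices grow at most linearly. By variation of constants,
$\|D\Phi_t\|$ grows at most polynomially at each point of $\cP$.

Each point of $\cK$ therefore has a neighborhood on which $\|D\Phi_{t}\|<e^{\epsilon t}$ for some $t\ge1$.
Cover $\cK$ by finitely many of these neighborhoods and apply the chain rule. Negative times are treated in the same way.
\end{proof}

\begin{lemma}\label{unique}
If $A,\tilde A\in\cA$, and if the distance between their slices at height $y$ tends to $0$ as $y\to\infty$, then $A=\tilde A$.
\end{lemma}

\begin{proof}
After a change of sign, $(P-\tilde P,k-\tilde k)\to0$. The second derivatives are bounded, so the first derivatives also tend to $0$.
Hence the two solutions have the same $q$ and $m$. Then $k$ and $\tilde k$ have a common period, so they are equal.
The components of $P-\tilde P$ now solve $v''+(q+2k^2)v=0$, whose multipliers have modulus one. No nonzero solution of such an equation tends to $0$.
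\end{proof}

\section{A spectral gap lemma}

Fix $A\in\cA$. Since $f_y=-k_x=0$, the function $f$ depends only on $x$, and
\[
    L=\partial_y^2+1+2k^2-\cH,\qquad \cH=-\partial_x^2-2f^2 .
\]
Let $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$ be the eigenvalues of $\cH$ on $\RR/\ell\ZZ$.
By the oscillation theorem for periodic potentials \cite{MW66}, the eigenfunctions for $\lambda_{2j-1}$ and $\lambda_{2j}$ have exactly $2j$ zeros.

\begin{lemma}\label{gap}
On every slice of $A$, the function $1/c$ and the components of $G/c$ span the sum of the eigenspaces for $\lambda_0$, $\lambda_1$ and $\lambda_2$.
Furthermore,
\[
   \lambda_2=1+p^2,\qquad \lambda_3\ge4(1+p^2).
\]
\end{lemma}

\begin{proof}
Let $W$ be the span in question. It consists of the affine functions of $G$, restricted to a circle and divided by $c$.
So $W$ is three-dimensional, and its nonzero elements have at most two zeros.

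We have $(1/c)_x=-Vf/c$ and $(V/c)_x=f/c$. By \eqref{codazzi} and \eqref{qdef}, $f^2-Vf_x=q+k^2+Vk'$. Thus
\begin{align*}
  \cH(1/c)&=-(f^2-Vf_x)/c=-(q+k^2+Vk')/c,\\
  \cH(G/c)&=c(G-kn)+VfT-(f^2-Vf_x)G/c=\big((1-q)G-kP-VP'\big)/c,
\end{align*}
where in the last step we used \eqref{Pfirst} to eliminate $fT$. By \eqref{recover}, $V$ is an affine function of $G$.
Hence $\cH W\subset W$, so $W$ has a basis of eigenfunctions. These have at most two zeros, which proves the first assertion.

To estimate the eigenvalues, work on a principal slice \eqref{principal}. There $\cH(1/c)=-a^2/c$ and $\partial_x=(c/r)\partial_\varphi$.
It follows that $h(\varphi)/c$ is an eigenfunction with eigenvalue $(1+p^2)\mu$ if and only if
\[
   -(1+\tau^2\cos^2\varphi)h''-\tau^2\cos\varphi\sin\varphi\,h'-\tau^2h=\mu h .
\]
The functions $1$, $\sin\varphi$ and $\cos\varphi$ are solutions, with $\mu=-\tau^2$, $1-\tau^2$ and $1$. So $\lambda_2=1+p^2$.

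Now let $h=\sum h_je^{ij\varphi}$ be a real solution corresponding to $\lambda_3$. Then $h_j\ne0$ for some $j\ge2$. The equation reads
\[
  \Big(j^2-\mu+\tau^2\big(\tfrac{j^2}2-1\big)\Big)h_j=-\frac{\tau^2}4\Big((j-2)(j-3)h_{j-2}+(j+2)(j+3)h_{j+2}\Big).
\]
Take absolute values, multiply by $j$, and sum over $j\ge2$. The coefficients $h_0$ and $h_1$ do not appear, and we obtain
\begin{align*}
  \sum_{j\ge2} j\Big(j^2-\mu+\tau^2\big(\tfrac{j^2}2-1\big)\Big)|h_j|
  &\le\frac{\tau^2}{4}\sum_{j\ge2}j\big((j+2)(j-1)+(j-2)(j+1)\big)|h_j|\\
  &=\tau^2\sum_{j\ge2}j\big(\tfrac{j^2}2-1\big)|h_j| .
\end{align*}
Therefore $\sum_{j\ge2}j(j^2-\mu)|h_j|\le0$, and so $\mu\ge4$.
\end{proof}

\stepcounter{theorem}
\subsection{The vertical equation}\label{vertical}
If $\cH\phi=\lambda\phi$, then $\phi(x)\eta(y)$ is a Jacobi field exactly when
\begin{equation}\label{hill}
   \eta''=(\lambda-1-2k^2)\eta .
\end{equation}
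By \eqref{ode} and \eqref{ap}, the positive periodic function $w=\sqrt{1+a^2+k^2}$ satisfies
\begin{equation}\label{dn}
   w''=(p^2-2k^2)w .
\end{equation}
Suppose that $\delta=\lambda-\lambda_2>0$. The substitution $\eta=w\zeta$ turns \eqref{hill} into $(w^2\zeta')'=\delta w^2\zeta$.
Up to a constant factor, this equation has exactly one nonzero solution that is bounded as $y\to\infty$, and we may take that solution to
be positive, with $\zeta'<0$. By uniqueness, $\zeta$ is $e^{-\gamma y}$ times a periodic function, for some $\gamma>0$.

The positive periodic function $v=-\zeta'/\zeta$ has mean $\gamma$ and satisfies $v-\delta/v=(\log(vw^2))'$.
The mean of $1/v$ is at least $1/\gamma$. Averaging, we find that
\begin{equation}\label{agmon}
   \gamma\ge\sqrt{\lambda-\lambda_2}.
\end{equation}

\begin{definition}\label{gamma}
We let $\gamma(A)$ be the number $\gamma>0$ such that \eqref{hill}, with $\lambda=\lambda_3$, has a solution of the form
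$e^{-\gamma y}$ times a positive periodic function.
\end{definition}

By Lemma~\ref{flux}, $\gamma(A)$ depends only on $\ell$ and $|J|$. By Lemma~\ref{gap} and \eqref{agmon},
$\gamma(A)\ge\sqrt{3(1+p^2)}$. For the cylinder, $f=k=0$ and $\lambda_3=4$, so $\gamma(A)=\sqrt3$.

\section{The proof of Theorem~\ref{main}}

We may assume that $z\to+\infty$ on $E$. Statement~(1) is proved in \S\S\ref{limits}--\ref{sharp}.

\stepcounter{theorem}
\subsection{Limits of translates}\label{limits}
We first show that $\omega$ is bounded. Otherwise, choose points of $E$ at which $|\omega|\to\infty$ and translate them vertically to height $0$.
Since the curvature is bounded, a subsequence of these pointed surfaces converges smoothly to a complete, connected, immersed minimal surface $\Sigma$.
The vertical component of the normal to $E$ is $\pm\tanh\omega$, so the harmonic function $z$ has a critical point on $\Sigma$.
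If $z$ were nonconstant, this critical point would have nonzero index and would persist on $E$, where there are none.
So $\Sigma$ is a horizontal sphere. But then $E$ would contain a closed surface, which is absurd.

Elliptic estimates and \eqref{frame} now bound all the derivatives of $\omega$ and $G$ for $y\ge y_0+1$.
Thus if $y_j\to\infty$, a subsequence of the maps $(G(x,y+y_j),y)$ converges smoothly to a proper minimal immersion of $(\RR/\ell\ZZ)\times\RR$.
Two sheets of the limit cannot cross, because $E$ is embedded. By the maximum principle, the limit is a covering of an embedded surface.
If the covering has degree $d$, then some slices of $E$ are simple closed curves winding $d$ times around an annulus in $\Sp^2$. Hence $d=1$.

By Theorem~\ref{HKS}, the limit belongs to $\cA$, and it has the same flux as $E$. By Lemma~\ref{flux}, all such limits have the same
$a$, $p$, $\lambda_3$ and $\gamma$. Also,
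\[
   N(y)=\Big(\int u(x,y)^2\,dx\Big)^{1/2}\longrightarrow0\qquad\text{as }y\to\infty .
\]

\stepcounter{theorem}
\subsection{Decay of the Shiffman function}\label{decay}
Fix $y$. Let $G_*,c_*,f_*,k_*$ be the data of any slice of any member of $\cA$ with the same flux as $E$, parametrized as above by $x\in\RR/\ell\ZZ$. Let
\[
   \epsilon=\max_x\big(|G-G_*|+|c-c_*|+|f-f_*|+|k-k_*|\big).
\]
We claim that if $N(y)>0$, then
\begin{equation}\label{convex}
    N''\ge(\lambda_3-1-2k_*^2-C\epsilon)N,
\end{equation}
with $C$ independent of $y$ and of the model slice. By the Cauchy--Schwarz inequality and the equation $Lu=0$,
\[
   NN''\ge\int uu_{yy}\,dx=\int\big(u_x^2-(1+2f^2+2k^2)u^2\big)\,dx .
\]
The model slices form a compact family. Hence, by Lemma~\ref{gap}, every function of unit $L^2$ norm in the span of the first three eigenfunctions of
$-\partial_x^2-2f_*^2$ has the form $(\xi_0+\xi\cdot G_*)/c_*$ with $|\xi_0|+|\xi|\le C$.
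By \eqref{orth}, the projection of $u$ onto that span has norm at most $C\epsilon N$. Therefore
\[
    \int(u_x^2-2f_*^2u^2)\,dx\ge(\lambda_3-C\epsilon^2)N^2,
\]
and \eqref{convex} follows.

By \S\ref{limits}, we can choose the model slices so that $\epsilon\to0$ as $y\to\infty$.
Let $\tilde w(y)=(1+a^2+k(0,y)^2)^{1/2}$. By \S\ref{limits} and \eqref{dn}, $\tilde w''/\tilde w+2k(0,y)^2\to p^2$.
Since $\lambda_3-1-p^2\ge3$, it follows from \eqref{convex} that $N''\ge(\tilde w''/\tilde w+2)N$ for large $y$, wherever $N>0$.
In terms of $\tilde N=N/\tilde w$,
\[
    \tilde N''+2\frac{\tilde w'}{\tilde w}\tilde N'\ge2\tilde N .
\]
The coefficient $\tilde w'/\tilde w$ is bounded, so for small $\sigma>0$ the function $e^{-\sigma y}$ satisfies the opposite inequality.
Since $\tilde N\to0$, the maximum principle gives
\begin{equation}\label{sigma}
     N(y)=O(e^{-\sigma y}).
\end{equation}

\stepcounter{theorem}
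\subsection{The limit annulus}\label{shadow}
Suppose that \eqref{sigma} holds for some $\sigma>0$. We show that $E$ is asymptotic, with rate $\sigma$, to a member of $\cA$.

By interior estimates for $L$, the function $u$ and all its derivatives are $O(e^{-\sigma y})$. The curve
\[
   Y(y)=(P,k,P_y,k_y)(0,y)
\]
lies in $\cP$ and is bounded, so it lies in a compact invariant set. By \eqref{forced},
$Y'-F(Y)=O(e^{-\sigma y})$, where $F$ is the vector field that generates $\Phi_t$. By Lemma~\ref{growth}, for $t\ge y$,
\[
   \Big|\frac{d}{dt}\Phi_{y-t}(Y(t))\Big|=\Big|D\Phi_{y-t}\big(Y'(t)-F(Y(t))\big)\Big|\le Ce^{\sigma(t-y)/2}e^{-\sigma t}.
\]
Hence $Y_*(y)=\lim_{t\to\infty}\Phi_{y-t}(Y(t))$ exists, is an orbit of the flow, and satisfies $|Y(y)-Y_*(y)|\le Ce^{-\sigma y}$.
By \eqref{Pfirst}, the $x$-derivative of $(P,k,P_y,k_y)$ is also $O(e^{-\sigma y})$, so the same estimate holds for every $x$.
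Let $A\in\cA$ be the annulus defined by $Y_*$.

By \eqref{recover}, the slice of $E$ at height $y$ solves the ordinary differential equation
\[
    G_x=\sqrt{1+(k_y-G\cdot P_y)^2}\;P\times G .
\]
The slice $G_*$ of $A$ at height $y$ solves the same equation with coefficients taken from $Y_*(y)$. Since $G\cdot P=k$, we can choose the origin of $x$ on
that slice so that $G_*$ and $G$ are within $O(e^{-\sigma y})$ at $x=0$. Gronwall's inequality and \eqref{recover} then show that
$G,T,V,f,k$ differ from the corresponding quantities for $A$ by $O(e^{-\sigma y})$ for $0\le x\le\ell$.
Letting $y\to\infty$, we see that $A$ has the same flux as $E$. Moreover, with the slices of $A$ as the model slices in \S\ref{decay},
\begin{equation}\label{epsrate}
    \epsilon=O(e^{-\sigma y}).
\end{equation}

The annulus $A$ is embedded and has a cocompact group of symmetries, so it has a tubular neighborhood of uniform size.
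By the preceding estimates, the nearest-point projection of a subend of $E$ to $A$ is a proper local diffeomorphism of degree one.
So the subend is the normal graph of a function $v$ with $|v|+|\nabla v|=O(e^{-\sigma y})$. Schauder estimates give the same bound for the higher derivatives.
By Lemma~\ref{unique}, $E$ is asymptotic to no other member of $\cA$.

\stepcounter{theorem}
\subsection{The sharp rate}\label{sharp}
Let $k_*$, $w$ and $\gamma=\gamma(A)$ belong to the limit annulus $A$, and let $\eta$ be the positive solution in Definition~\ref{gamma}.
By \eqref{convex} and \eqref{epsrate}, wherever $N>0$ we have
\[
    N''\ge QN,\qquad Q=\lambda_3-1-2k_*^2-C_0e^{-\sigma y},
\]
for some $C_0>0$. Define
\[
   \zeta(y)=2-\int_y^\infty\eta(t)^{-2}\int_t^\infty 2C_0e^{-\sigma s}\eta(s)^2\,ds\,dt .
\]
Then $\zeta=2-O(e^{-\sigma y})$ and $(\eta^2\zeta')'=-2C_0e^{-\sigma y}\eta^2$. Hence for $y\ge y_1$, with $y_1$ large,
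we have $1\le\zeta\le2$ and $(\eta\zeta)''\le Q\eta\zeta$. By \eqref{dn}, we may also assume that $w''\le Qw$ for $y\ge y_1$.

Choose $C_1>0$ with $N(y_1)\le C_1\eta(y_1)$, and for $\delta>0$ let $\Psi=C_1\eta\zeta+\delta w$. Wherever $N>0$,
\[
    \big(\Psi^2(N/\Psi)'\big)'=N''\Psi-N\Psi''\ge0 .
\]
The ratio $N/\Psi$ is at most $1$ at $y_1$ and tends to $0$ at infinity. By the maximum principle, $N\le\Psi$ on $[y_1,\infty)$.
Letting $\delta\to0$ gives $N=O(e^{-\gamma y})$. Now \S\ref{shadow} applies with $\sigma=\gamma$, and statement~(1) is proved.

\stepcounter{theorem}
\subsection{The remaining statements}
To prove statement~(2), fix $A\in\cA$ and let $\gamma=\gamma(A)$. The normal graph of a function $v$ over $A$ is minimal if and only if
$Lv=\mathcal{N}(v)$. Here $\mathcal N$ is a smooth function of $(x,y,v,\nabla v,\nabla^2v)$ that is periodic in $y$ and vanishes to second order at $v=0$.
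Let $v_0=\phi(x)\eta(y)$, where $\phi$ is an eigenfunction for $\lambda_3$ and $\eta$ is as in Definition~\ref{gamma}. Then $Lv_0=0$.

Let $\pm\gamma_j$ be the real parts of the Floquet exponents of \eqref{hill} for $\lambda=\lambda_j$. By \eqref{agmon}, $\gamma_j\to\infty$,
so we can choose $\gamma'\in(\gamma,2\gamma)$ different from every $\gamma_j$. On the whole cylinder $(\RR/\ell\ZZ)\times\RR$, the operator
\[
   L: e^{-\gamma'y}H^4\longrightarrow e^{-\gamma'y}H^2
\]
between weighted Sobolev spaces is then an isomorphism. To see this, expand in eigenfunctions of $\cH$ and conjugate by the weight. Each of the resulting ordinary differential
operators is invertible on $L^2(\RR)$, having no Floquet multiplier of modulus one. Those with $\lambda_j>\gamma'^2+2+2p^2$ are, up to sign, uniformly coercive.
So $L$ has a bounded inverse on $e^{-\gamma'y}L^2$, and elliptic regularity does the rest.

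Let $\chi(y)$ be a smooth function that is $0$ for $y\le0$ and $1$ for $y\ge1$. Since $\gamma'<2\gamma$ and $H^2$ is an algebra,
$(t,v_1)\mapsto\chi\mathcal N(tv_0+v_1)$ is a $C^1$ map from a neighborhood of the origin in $\RR\times e^{-\gamma'y}H^4$ to $e^{-\gamma'y}H^2$, with zero derivative at the origin.
By the implicit function theorem, for small $t\ne0$ there is a small solution $v_1$ of $Lv_1=\chi\mathcal N(tv_0+v_1)$.
The graph of $tv_0+v_1$ over $\{y\ge1\}$ is an annular end. Since $v_1=O(e^{-\gamma'y})$, it is asymptotic to $A$ with rate $\gamma$ and with no larger rate.

For statement~(3), recall that $M$ has bounded curvature, so statement~(1) applies to both ends. As in \cite{HW11}, the two limit annuli have the same flux,
namely that of $M$. Now apply Lemma~\ref{flux}.

Finally, by statement~(1), Lemma~\ref{flux} and the Cauchy--Schwarz inequality,
\[
   \ell+\kappa|J|=r\int_0^{2\pi}\frac{1+\kappa\tau\cos^2\varphi}{\sqrt{1+\tau^2\cos^2\varphi}}\,d\varphi
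   \le\int_0^{2\pi}\sqrt{1+\kappa^2\cos^2\varphi}\,d\varphi .
\]
Equality holds exactly when $r=1$ and $\tau=\kappa$, that is, for a helicoid of pitch $2\pi/\kappa$.
Conversely, if $\ell>0$, then $(\ell,|J|)=r\,(I_0(\tau),I_1(\tau))$ for some $r>0$ and $\tau\ge0$. The inequality with $\kappa=\tau$ gives $r\le1$,
so this flux is attained in $\cA$. This proves statement~(4). \qed

\begin{remark}\label{axial}
Suppose that $E$ contains a vertical ray over $G_0\in\Sp^2$. For the limit annulus, the function $v=G_0\cdot P-k$ then tends to $0$, as do its derivatives.
By \eqref{ode}, $v''+(q+2k^2)v=k$. Thus the periodic function $k$ vanishes, and the limit is a helicoid.
In this way Theorem~\ref{main} recovers the statements about ends in \cite{HW11}.
\end{remark}

\section{The proof of Theorem~\ref{displaced}}

\stepcounter{theorem}
\subsection{The surfaces}
It is convenient to fix the pitch and let the radius $R$ of the sphere vary.
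Let $O,O^*$ be antipodal points at height $0$, let $Z,Z^*$ be the vertical lines through them, and let $\theta$ be the angle about $Z$.
Let $H\subset\Sp^2(R)\times\RR$ be the helicoid $\theta\equiv z\pmod\pi$. It contains the great circle $X$ formed by $O$, $O^*$ and the open semicircles
$X_0$ and $X_\pi$ on which $z=0$ and $\theta=0$ or $\pi$. We use the following facts from \cite[Theorems 2 and 3, and the corollary to Theorem 3]{HTW16}.
\begin{enumerate}
\item[(a)] The genus-one surfaces $M_+(R)$ and $M_-(R)$ are properly embedded, meet $H$ exactly in $X\cup Z\cup Z^*$, and have ends asymptotic to vertical translates of $H$.
They are interchanged by the reflection that exchanges $Z$ and $Z^*$ and preserves $\theta$ and $z$.
\item[(b)] If $R_j\to\infty$, then along a subsequence the $M_\pm(R_j)$, based at $O$, converge smoothly on compact sets to properly embedded minimal surfaces in $\RR^3$ that are asymptotic to
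the standard helicoid. The limit of the $M_+(R_j)$ has genus zero. The limit $M_\infty$ of the $M_-(R_j)$ has genus one and meets the helicoid exactly in $X\cup Z$.
\end{enumerate}
The genus-zero limit is the helicoid itself \cite{MR05b}. The convergence has multiplicity one, since the limits are unstable.

By (a), it suffices to consider $M=M_-(R)$. Let $H^+$ be the component $\{0<\theta-z<\pi\}$ of the complement of $H$.
On $H^+$ we use the real-valued branch of $\theta$ for which
\[
    \psi=\theta-z\in(0,\pi).
\]
Let $S=M\cap H^+$. By Schwarz reflection, $M$ is invariant under the half-turns $\rho_X$ and $\rho_Z$ about $X$ and $Z$. Each of these exchanges $H^+$ with the other component.
Their product $\rho_Y:(\theta,z)\mapsto(\pi-\theta,-z)$ preserves $S$.

\begin{lemma}\label{disk}
The surface $S$ is a disk, and for $t\ne0$ its slice at height $t$ is a single arc joining $Z$ to $Z^*$.
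\end{lemma}

\begin{proof}
Compactify $M$ to a torus by adding two points. The closure of $X\cup Z\cup Z^*$ is a graph with four vertices and six edges, whose complement is the disjoint union of $S$ and $\rho_ZS$.
So $S$ has Euler characteristic $1$. By the symmetries, each edge is adjacent to $S$ on exactly one side.
Horizontal and vertical edges alternate around $O$ and $O^*$, so each component of $S$ is adjacent to $X_0$ or to $X_\pi$.
If there were two components, they would be exchanged by $\rho_Y$, and the Euler characteristic would be even. Thus $S$ is connected, and hence it is a disk.

By the maximum principle, the slices of $S$ contain no closed curves. For $t\neq0$, the closure of the slice is therefore a forest with exactly two free ends, one on each axis.
Such a forest is an arc.
\end{proof}

Let $D=S\cap\{z>0\}$. By the lemma, $M\cap\{z\ge t\}$ is an annulus for every $t>0$.
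The function $\theta$ extends continuously to the two boundary rays of $D$ on the axes.
Let $\alpha(t)$ and $\beta(t)$ be the maximum and minimum of $\theta$ on the slice of $\overline D$ at height $t$.
The convexity lemma of Hoffman and White \cite[\S2]{HW11} states that on an annulus containing the axes, $\alpha$ and $-\beta$ are strictly convex unless the annulus lies in a helicoid.
Since $\alpha(t)-t$ and $\beta(t)-t$ take values in $[0,\pi]$, the first is strictly decreasing and the second is strictly increasing. By (a), they have a common limit $b$. Thus
\begin{equation}\label{between}
   0\le\beta(t)-t<b<\alpha(t)-t\le\pi\qquad\text{for all }t>0 .
\end{equation}
The top end of $M$ is asymptotic to the helicoid $\theta\equiv z+b$. Applying $\rho_X$, we see that the bottom end is asymptotic to $\theta\equiv z-b\pmod\pi$.
These helicoids coincide only if $b=\pi/2$.

Suppose, then, that $b=\pi/2$ for a sequence $M_j=M_-(R_j)$ with $R_j\to\infty$, converging as in (b).
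By \eqref{between}, for every $t>0$ there are points $p_j\in\overline{D_j}$ with
\[
    z(p_j)=t,\qquad \psi(p_j)=\pi/2 .
\]
We will show that for large $t$ these points can lie neither near the axes nor far from them.

\stepcounter{theorem}
\subsection{Near the axes}\label{near}
Bernstein and Breiner \cite[Theorem 1.1 and Corollary 1.2]{BB11} proved the following about surfaces such as $M_\infty$.
It is conformally a once-punctured compact surface, and the height differential has a double pole at the puncture. Near the puncture, $\zeta=z+iz^*$ is a holomorphic coordinate
(with the puncture at $\zeta=\infty$), and the Gauss map is $\exp(i\mu\zeta+\text{const}+O(1/\zeta))$ for some real $\mu$. We draw two conclusions.

First, for large $t$ the slice of $M_\infty$ at height $t$ is a single curve through $Z$, along which $|\zeta|\ge t$.
Its tangent direction is $\mu t+\text{const}+O(1/t)$ modulo $\pi$, and comparison with $X$ shows that the constant is $0$.
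Hence $\theta\equiv\mu t+O(1/t)\pmod\pi$ on the whole slice, including the limiting directions at $Z$.
Since $M_\infty$ does not cross the helicoid in $\{z>0\}$ away from $Z$, we have $\mu=1$.
So we can fix $t$ so large that $\psi\not\equiv\pi/2\pmod\pi$ on this slice. The same is trivially true on the helicoid, which is the limit of the $M_j$ based at $O^*$.
For this $t$, smooth convergence implies that
\begin{equation}\label{far}
    \operatorname{dist}(p_j,Z\cup Z^*)\to\infty .
\end{equation}

Second, $z$ has two critical points on $M_\infty$, counted with multiplicity, and outside a compact set the slice $M_\infty\cap\{z=0\}$ coincides with $X$.
Let $B$ be a large ball about $O$ containing the critical points and this compact set in its interior.
By the Poincar\'e--Hopf theorem, $z$ also has exactly two critical points on $M_j$. So for large $j$ they both lie in $B$, and $M_j\cap\{z=0\}$ meets $\partial B$ only in $X$.
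A component of $S_j\cap\{z=0\}$ contains no closed curve, so it must end on $X$, necessarily at a critical point of $z$. It cannot cross $\partial B$. Therefore
\[
    S_j\cap\{z=0\}\subset B .
\]
It follows that each of the arcs $X_0\setminus B$ and $X_\pi\setminus B$ is adjacent either to $D_j$ or to $\rho_YD_j$, but not to both. Since $\rho_Y$ exchanges the arcs,
exactly one of them is adjacent to $D_j$. Set $\hat\psi=\psi$ if that arc lies in $X_0$, and $\hat\psi=\pi-\psi$ if it lies in $X_\pi$.
In either case $0\le\hat\psi\le\pi$ on $\overline{D_j}$, $\hat\psi(p_j)=\pi/2$, and
\begin{equation}\label{bottom}
   \hat\psi=0\quad\text{on }\ \overline{D_j}\cap\{z=0\}\setminus(B\cup Z^*).
\end{equation}

\stepcounter{theorem}
\subsection{Away from the axes}
Write the metric of $\Sp^2(R_j)$ as $\Omega^2(ds^2+d\theta^2)$, where $\Omega=R_j/\cosh s$.
The point $p_j$ has coordinates $(s_j,\theta_0)$, where $\theta_0=t+\pi/2$. Fix $K>6\theta_0$, and on the rectangle
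\[
    |s-s_j|\le K,\qquad 0\le\theta\le K,
\]
consider the function
\[
    U=\frac{\pi}{K^2}\Big((s-s_j)^2+\theta(3K-2\theta)\Big).
\]
Then $U\ge0$, and $U\ge\pi$ on the sides $|s-s_j|=K$ and $\theta=K$. Also,
\[
    U(s_j,\theta_0)\le\frac{3\pi\theta_0}{K}<\frac\pi2,\qquad U_{ss}+U_{\theta\theta}=-\frac{2\pi}{K^2}<0 .
\]
By \eqref{far}, $\Omega\to\infty$ uniformly on the rectangle. So for large $j$, the part of $\overline{D_j}$ lying over the rectangle is a compact set disjoint from $B$ and from the axes.

The maximum of $\hat\psi-U$ on this set is positive, because the value at $p_j$ is positive. The maximum is not attained over the three sides on which $U\ge\pi$.
By \eqref{bottom}, it is not attained where $z=0$. This also disposes of the side $\theta=0$, since $\theta=\psi+z\ge z\ge0$ on $\overline{D_j}$.
So the maximum is attained at an interior point. At that point, one of the following occurs:
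\begin{enumerate}
\item[(i)] $\hat\psi=\psi$, and $D_j$ touches the graph of $h=\theta-U+\text{const}$ from above;
\item[(ii)] $\hat\psi=\pi-\psi$, and $D_j$ touches the graph of $h=\theta+U+\text{const}$ from below.
\end{enumerate}
With derivatives taken in the flat coordinates $(s,\theta)$, the minimal surface operator for graphs is
\[
    \operatorname{div}\left(\frac{\nabla h}{\sqrt{1+\Omega^{-2}|\nabla h|^2}}\right).
\]
Since $\Omega\to\infty$ and $|\partial_s\log\Omega|\le1$, this converges uniformly on the rectangle to $h_{ss}+h_{\theta\theta}$.
For large $j$, it is therefore positive in case~(i) and negative in case~(ii). Both cases contradict the maximum principle.
Hence $b\ne\pi/2$ for all large $R$. Rescaling to the unit sphere gives Theorem~\ref{displaced}. \qed

\begin{remark}
The argument needs the pitch to be small. We do not know whether the ends of these surfaces are displaced for every finite pitch, or for every genus.
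\end{remark}

\end{document}
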